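\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\rgam}{\mathsf{R}\Gamma}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\level}{\operatorname{level}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\cid}{\operatorname{cid}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\pdim}{\operatorname{proj.dim}}
\newcommand{\Hom}{\operatorname{Hom}}
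\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The Improved New Intersection Theorem and deformations]
{The Improved New Intersection Theorem\\ and deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $I$ be an ideal in a local ring $R$, and let $F$ be a finite
  free $R$-complex in nonnegative degrees such that $I$ annihilates
  $\hh_i(F)$ for $i>0$ and a minimal generator of $\hh_0(F)$.
  Christensen and Ferraro showed that $F$ has length at least
  $\dim R-\dim R/I$. We raise this bound to $\dim Q-\dim R/I$, where
  $Q$ is any local ring that maps onto $R$ with a kernel that is
  small, in a precise sense, relative to $I$. The choice $Q=R$ is
  always allowed, and the gain over it can be arbitrarily large. If
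  $Q$ is regular, then the new bound is attained for every ideal to
  which it applies. Over a complete intersection it follows that the
  length of $F$ is at least $\edim R-\edim R/I$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $(R,\m,k)$ be a local ring and $I$ an ideal in $R$. The Improved
New Intersection Theorem gives a lower bound on the length of a complex
\begin{equation*}
  F \colon 0 \lra F_n \lra \cdots \lra F_1 \lra F_0 \lra 0
\end{equation*}
of finitely generated free $R$-modules that satisfies the condition
\begin{equation*}
  \tag{$*_I$}
  \text{$I$ annihilates $\hh_i(F)$ for $i>0$ and a minimal generator
    of $\hh_0(F)\neq0$.}
\end{equation*}
The theorem originates with Evans and Griffith \cite{EG} and Hochster
\cite{Ho83}, and it holds in every characteristic by the work of
Andr\'e \cite{An}:
\begin{enumerate}
\item If $F$ satisfies $(*_I)$ for an $\m$-primary ideal $I$, then
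  $n\geq\dim R$ holds.
\end{enumerate}
For arbitrary ideals, Avramov, Iyengar, and Neeman \cite[Theorem
4.2]{AIN} obtained the bound $\height I$. Christensen and Ferraro
\cite[Theorem 2.2]{CF} sharpened it:
\begin{enumerate}\setcounter{enumi}{1}
\item If $F$ satisfies $(*_I)$, then $n\geq\dim R-\dim R/I$ holds.
\end{enumerate}
The level of $F$, recalled in \ref{level}, is at most $n+1$, and Kekkou
\cite{Ke} proved:
\begin{enumerate}\setcounter{enumi}{2}
\item If $F$ satisfies $(*_I)$, then $\level^RF>\dim R-\dim R/I$ holds.
\end{enumerate}

These bounds depend only on the radical of $I$. In particular, they are
void over artinian rings. We show that over singular rings the same
hypothesis yields larger bounds, which depend on $I$ itself.

Let $(Q,\n)\to R$ be a surjective homomorphism of local rings with
kernel $\fa$, and let $J$ be the preimage of $I$. We call the
homomorphism \emph{$I$-admissible} if there is a part
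$\ff=f_1,\ldots,f_c$ of a system of parameters for $Q$ with
\begin{equation*}
  (\ff)\subseteq\n J \qquad\text{and}\qquad
  \fa\subseteq(\ff)\subseteq\fa+J^2 \:.
\end{equation*}
The identity of $R$ is $I$-admissible, with $c=0$. So is every
deformation $Q\to Q/(\ff)=R$ with $\ff$ in $\n J$. Every surjection with
$\fa\subseteq(\ff)\subseteq J^2$ is $I$-admissible as well, and here
$\fa$ may have any number of generators. Our main result is:
\begin{enumerate}\setcounter{enumi}{3}
\item If $F$ satisfies $(*_I)$, then for every $I$-admissible
  homomorphism $Q\to R$ one has
  $n+1\geq\level^RF>\dim Q-\dim R/I$.
\end{enumerate}
Neither ring is assumed to be Cohen--Macaulay or to contain a field,
and the case $Q=R$ is (3). If $Q$ is regular, then (4) is optimal for
each pair $(R,I)$ to which it applies; see Theorem \ref{thm:sharp}. It
is natural to ask whether admissibility can be weakened to the inclusion
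$\fa\subseteq\n J$. Examples \ref{ex:square} and \ref{ex:small} show that
it cannot.

Over complete intersections we obtain bounds in terms of classical
invariants. Write $\mu$ for the minimal number of generators, $\edim$
for the embedding dimension, and $\cid$ for the complete intersection
defect.
\begin{enumerate}\setcounter{enumi}{4}
\item If $R$ is a complete intersection and $F$ satisfies $(*_I)$, then
  \begin{equation*}
    n\geq\mu(I)-\cid R/I \qquad\text{and}\qquad n\geq\edim R-\edim R/I \:.
  \end{equation*}
\end{enumerate}
The first of these bounds is never below the one in (2). The second
gives information over any local ring, by way of its complete
intersection quotients; see Corollary~\ref{cor:edim}.

The closest precedents concern the case $I=\m$. Bridgeland and Iyengar
\cite{BI} showed that an equicharacteristic local ring is regular if it
has a complex $F$ of length $\dim R$ with homology of finite length and
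$k$ a summand of $\hh_0(F)$. Suppose next that $\fa$ is generated by a
regular sequence of length $c$ in $\n^2$ and that $\m$ annihilates all
of $\hh(F)$. Then the bounds on Loewy lengths due to Avramov, Buchweitz,
Iyengar, and Miller \cite[Theorem 3]{ABIM} and to Briggs, Grifo, and
Pollitz \cite{BGP} imply $n\geq\depth R+c$. The Koszul complex on $\m$
has level $\edim R+1$ by \cite[Theorem 4.2]{AGMSV}. Differences of
embedding dimensions also figure in the work of Brochard, Iyengar, and
Khare \cite{BIK} on derived actions, which in our setting require $I$ to
act null-homotopically on $F$.

Statement (4) is Theorem \ref{thm:main}. Its proof follows \cite{AIN} in
factoring a morphism through the local cohomology of a big
Cohen--Macaulay module. The summand $c$ comes from counting homology
modules, as in \cite{ABIM}, by means of a splitting that goes back to
Shamash \cite{Sh}. What we add is Theorem \ref{thm:key}, which makes
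these two contributions add up, and Lemma \ref{lem:square}, which allows
us to impose new relations from $I^2$ without losing control of the
annihilator of the homology.

\section{DG modules over Koszul complexes}

\noindent
Local rings are commutative and noetherian. In this section $(Q,\n,k)$
is a local ring and $J$ is a proper ideal in $Q$. The goal is Theorem
\ref{thm:key}, a vanishing criterion for morphisms of differential
graded (DG) modules over a Koszul complex.

\begin{chunk}\label{depth}
  Complexes are indexed homologically, and $\sup M$ is the supremum of
  the integers $i$ with $\hh_i(M)\neq0$. The derived torsion functor
  $\rgam_J$ is computed by tensoring with the \v{C}ech complex on a set
  of generators of $J$. The natural morphism $\rgam_JM\to M$ is a
  quasi-isomorphism if $\hh(M)$ is $J$-torsion, and one has
  \begin{equation*}
    \depth_Q(J,M)=-\sup\rgam_JM \:;
  \end{equation*}
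  see \cite[Theorem 2.1]{FI}. Let $M$ be a bounded complex, concentrated
  in degrees at most $r$, whose terms are finite direct sums of copies
  of a module $B$. Induction on the number of terms yields
  \begin{equation}\label{eq:depth}
    \depth_Q(J,M)\geq\depth_Q(J,B)-r \:.
  \end{equation}
\end{chunk}

\begin{chunk}\label{bcm}
  There is a \emph{balanced big Cohen--Macaulay} $Q$-module, that is, a
  module $B\neq\n B$ on which every system of parameters is a regular
  sequence; see \cite{An,Ho75} and \cite[Corollary 8.5.3]{BH}. By prime
  avoidance, $J$ contains $\dim Q-\dim Q/J$ elements of some system of
  parameters. Such a module therefore satisfies
  \begin{equation}\label{eq:bcm}
    \depth_Q(J,B)\geq\dim Q-\dim Q/J \:.
  \end{equation}
\end{chunk}

\begin{chunk}\label{ghost}
  We use the following standard form of the Ghost Lemma. Let
  $h_0\to h_1\to\cdots\to h_c$ be natural transformations of homological
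  functors on a triangulated category, each of which vanishes on a class
  $\mathcal N$ of objects. Their composite then vanishes on every object
  $Y$ that is an iterated extension of $c$ objects from $\mathcal N$.

  Indeed, take a triangle $N\to Y\to Y'\to$ with $N$ in $\mathcal N$ and
  $Y'$ an iterated extension of $c-1$ such objects. By induction, the
  image of $h_0(Y)$ in $h_{c-1}(Y)$ maps to zero in $h_{c-1}(Y')$. Hence
  it comes from $h_{c-1}(N)$ and maps to zero in $h_c(Y)$.
\end{chunk}

We write $K(\ff)$ for the Koszul complex on a sequence $\ff$ in $Q$.
Tensoring with it can shrink the annihilator of the homology of a
complex. The next lemma describes a situation where the annihilator is
preserved.

\begin{lemma}\label{lem:square}
  Let $\fa$ be an ideal in $Q$ and $X$ a $Q$-complex with $\fa X=0$ and
  $J\hh(X)=0$. For every sequence $\ff$ in $\fa+J^2$ one has
  $J\hh(K(\ff)\otimes_QX)=0$.
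\end{lemma}

\begin{proof}
  By induction it suffices to treat a single element $f$. The complex
  $K(f)\otimes_QX$ consists of pairs $(v,u)\in X_i\oplus X_{i-1}$, with
  differential
  \begin{equation*}
    \partial(v,u)=(\partial v+fu,-\partial u) \:.
  \end{equation*}
  As $\fa X=0$, we may assume that $f=\sum_ja_jb_j$ with $a_j,b_j\in J$.
  Let $(v,u)$ be a cycle and $x\in J$. Since $u$ is a cycle in $X$, there
  are elements $w$ and $w_j$ with $\partial w=xu$ and
  $\partial w_j=b_ju$. One has $x(v,u)+\partial(0,w)=(xv+fw,0)$ and
  \begin{equation*}
    xv+fw=x\Big(v+\sum_ja_jw_j\Big)+\sum_ja_j(b_jw-xw_j) \:.
  \end{equation*}
  The elements in parentheses are cycles in $X$, and their coefficients
  lie in $J$. Thus $xv+fw$ is a boundary in $X$, and so $x(v,u)$ is a
  boundary.
\end{proof}

\begin{chunk}\label{operators}
  Let $\ff=f_1,\ldots,f_c$ be a sequence in $\n J$, not necessarily
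  regular. We view $E=K(\ff)$ as a DG algebra with exterior variables
  $\xi_i$ and $\partial\xi_i=f_i$, and write $\D(E)$ for its derived
  category. Complexes of $Q/(\ff)$-modules are DG $E$-modules via the
  augmentation. We recall a resolution of $k$ over $E$ and the operators
  that act on it; see Tate \cite{Ta}, Gulliksen \cite{Gu}, and Avramov
  and Buchweitz \cite{AB}.

  Let $T$ be a Tate resolution of $k$ over $Q$: a free resolution that is
  a strictly graded-commutative DG algebra with $T_0=Q$. As
  $\partial T_1=\n$, there are elements
  \begin{equation*}
    \zeta_i\in JT_1 \qquad\text{with}\qquad \partial\zeta_i=f_i \:.
  \end{equation*}
  The elements $\eta_i=\xi_i-\zeta_i$ are cycles in $T\otimes_QE$.
  Adjoining divided power variables $y_i$ of degree $2$ to kill them,
  one gets
  \begin{equation*}
    U=\bigoplus_{\alpha\in\mathbb N^c}(T\otimes_QE)\,y^{(\alpha)}
    \qquad\text{with}\qquad
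    \partial y^{(\alpha)}=\sum_{i=1}^c\eta_i\,y^{(\alpha-e_i)} \:.
  \end{equation*}
  Here $e_i$ is the $i$th unit vector, and $y^{(\alpha)}=0$ if $\alpha$
  has a negative entry. The $T\otimes_QE$-linear maps $\chi_i$ given by
  $\chi_i(y^{(\alpha)})=y^{(\alpha-e_i)}$ are commuting chain maps of
  degree $-2$, and they vanish on the subcomplex $T$ of $U$.

  The squarefree monomials in $\eta_1,\ldots,\eta_c$ form a basis of
  $T\otimes_QE$ over $T$. Hence the $Q$-complex $U$ is the tensor product
  of $T$ and the $c$ complexes
  \begin{equation*}
    Q\oplus\bigoplus_{a\geq1}
    \big(Qy_i^{(a)}\xrightarrow{\ \cong\ }Q\eta_iy_i^{(a-1)}\big) \:.
  \end{equation*}
  It follows that $T\to U$ is a homotopy equivalence of $Q$-complexes.
  Thus $U$ is a semifree resolution of $k$ over $E$, and one has
  $\Tor^E(k,-)=\hh(U\otimes_E-)$.
\end{chunk}

\begin{theorem}\label{thm:key}
  Let $E$ be the Koszul complex on elements $f_1,\ldots,f_c$ in $\n J$,
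  and let $\varphi\colon Y\to M$ be a morphism in $\D(E)$. Assume that
  \begin{enumerate}
  \item[(a)] $J\hh(Y)=0$, and $\hh_i(Y)=0$ for $i<0$;
  \item[(b)] $M$ is in the thick subcategory generated by $E\otimes_QB$
    for a $Q$-module $B$;
  \item[(c)] $\depth_Q(J,M)>-c$.
  \end{enumerate}
  Then $\Tor^E(k,\varphi)=0$ holds.
\end{theorem}

\begin{proof}
  By (a) the morphism $\rgam_JY\to Y$ is an isomorphism in $\D(E)$, so
  $\varphi$ factors through $\rgam_JM$. By (c) this DG module has no
  homology in degrees $c$ and above. As $E$ is nonnegatively graded, soft
  truncations of DG $E$-modules are defined and functorial. Therefore
  $\varphi$ factors through the truncation of $Y$ that retains the
  homology in degrees less than $c$. Replacing $Y$ by that truncation, we
  may assume that $Y$ is an iterated extension of the $c$ objects
  $\Sigma^i\hh_i(Y)$ with $0\leq i<c$. Each of these is a shift of a
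  $Q/J$-module.

  We use the notation from \ref{operators}. Each operator $\chi_j$ is
  zero on $\Tor^E(k,E\otimes_QB)=\hh(U\otimes_QB)$, because it vanishes
  on the homotopy equivalent subcomplex $T\otimes_QB$. The DG modules
  $M'$ such that each $\chi_j$ is nilpotent on $\Tor^E(k,M')$ form a
  thick subcategory, and by (b) it contains $M$.

  Next we choose positive integers $a_1,\ldots,a_c$. Given
  $a_1,\ldots,a_i$, let $U^i$ be the DG submodule of $U$ spanned over
  $T\otimes_QE$ by the elements $y^{(\alpha)}$ with $\alpha_j<a_j$ for
  all $j\leq i$; thus $U^0=U$. Each $U^i$ is semifree over $E$ and stable
  under $\chi_1,\ldots,\chi_c$. There are exact sequences, split as
  sequences of graded $E$-modules,
  \begin{equation}\label{eq:ses}
    0\lra U^i\lra U^{i-1}\xrightarrow{\ \chi_i^{a_i}\ }
    \Sigma^{2a_i}U^{i-1}\lra0 \:.
  \end{equation}
  Assume inductively that all the operators are nilpotent on
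  $\hh(U^{i-1}\otimes_EM)$, and choose $a_i$ such that $\chi_i^{a_i}$ is
  zero on it. The long exact sequence induced by \eqref{eq:ses} shows
  that all the operators are nilpotent on $\hh(U^i\otimes_EM)$, so the
  induction continues.

  The connecting maps of \eqref{eq:ses} are natural transformations
  \begin{equation*}
    \delta_i\colon\hh(U^{i-1}\otimes_E-)\lra\hh(U^i\otimes_E-)
  \end{equation*}
  of total homology functors on $\D(E)$. By the choice of $a_i$, each
  $\delta_i$ is injective on $M$. Now let $N$ be a $Q/J$-module. The
  elements $\xi_j$ act trivially on $N$, and $\zeta_j$ lies in $JT_1$.
  Hence $U\otimes_EN$ is the direct sum of its subcomplexes
  $(T\otimes_QN)y^{(\alpha)}$. It follows that \eqref{eq:ses} becomes a
  split sequence of complexes when tensored with $N$. Thus each
  $\delta_i$ vanishes on $N$ and on its shifts.

  The composite $\delta=\delta_c\cdots\delta_1$ is injective on $M$, and
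  by \ref{ghost} it is zero on $Y$. Naturality yields
  \begin{equation*}
    \delta_M\circ\Tor^E(k,\varphi)
    =\hh(U^c\otimes_E\varphi)\circ\delta_Y=0 \:,
  \end{equation*}
  and the assertion follows.
\end{proof}

\section{An Improved New Intersection Theorem for deformations}

\noindent
In this section $(R,\m,k)$ is a local ring, $I$ is an ideal in $R$, and
$F$ is a finite free $R$-complex, concentrated in degrees $0,\ldots,n$,
that satisfies $(*_I)$. Notice that this forces $I$ to be proper.

\begin{chunk}\label{level}
  The number $\level^RF$ is the least $\ell$ such that $F$ is a retract
  in $\D(R)$ of an iterated extension of $\ell$ finite free complexes
  with zero differential; see \cite{ABIM} and \cite[2.3]{AIN}. It is at
  most $n+1$, and it does not increase under base change. We need two
  further facts, from \cite[Lemmas 2.4 and 2.6]{AIN}:
  \begin{enumerate}
  \item Tensoring with a Koszul complex on $r$ elements increases the
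    level by at most $r$.
  \item Let $\gamma$ be a composite of $\level^RF$ morphisms in $\D(R)$,
    each of which is zero in homology. Then $\Hom_{\D(R)}(F,\gamma)=0$.
  \end{enumerate}
\end{chunk}

We first prove the main result in terms of the depth of a module.

\begin{theorem}\label{thm:module}
  Let $(Q,\n)\to R$ be a surjective homomorphism of local rings with
  kernel $\fa$, and let $J$ be the preimage of $I$. Let $B$ be a
  $Q$-module with $\n B\neq B$. If there is a $B$-regular sequence
  $\ff=f_1,\ldots,f_c$ in $\n J\cap(\fa+J^2)$ with
  $\fa B\subseteq(\ff)B$, then one has
  \begin{equation*}
    \level^RF>\depth_Q(J,B) \:.
  \end{equation*}
\end{theorem}

\begin{proof}
  Set $\ell=\level^RF$ and assume towards a contradiction that
  $\ell\leq\depth_Q(J,B)$. Let $z\in F_0$ represent a minimal generator
  of $\hh_0(F)$ that is annihilated by $I$. Let $X$ be the subcomplex of
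  $F$ with $X_0=Rz+\partial F_1$ and $X_i=F_i$ for $i>0$. Condition
  $(*_I)$ yields $J\hh(X)=0$.

  Let $G$ be the minimal free resolution of $k$ over $R$. There is a
  chain map $F\to k$ that sends $z$ to $1$, and it lifts to $G$. Each
  hard truncation $G_{\geq i}$ has homology in degree $i$ only, so the
  $\ell$ surjections
  \begin{equation*}
    G=G_{\geq0}\lra G_{\geq1}\lra\cdots\lra G_{\geq\ell}
  \end{equation*}
  are zero in homology. By \ref{level}(2) the map $F\to G$ factors, up to
  homotopy, through the subcomplex $P=G_{\leq\ell-1}$. Thus there is a
  chain map $\psi\colon F\to P$ such that the augmentation $P\to k$ sends
  $\psi(z)$ to $1$.

  As $\fa B\subseteq(\ff)B$, the module $\overline B=B/(\ff)B$ is an
  $R$-module. Set $E=K(\ff)$ and consider the DG $E$-modules
  \begin{equation*}
    Y=E\otimes_QX \qquad\text{and}\qquad M=P\otimes_R\overline B \:;
  \end{equation*}
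  here $E$ acts on $M$ through $Q/(\ff)$. We verify the conditions in
  Theorem \ref{thm:key}. Condition (a) holds by Lemma \ref{lem:square}.
  Since $\ff$ is $B$-regular, $E\otimes_QB\to\overline B$ is a
  quasi-isomorphism of DG $E$-modules. The complex $M$ is bounded, and
  its terms are finite direct sums of copies of $\overline B$, so (b)
  holds. Finally, two applications of \eqref{eq:depth} give (c):
  \begin{align*}
    \depth_Q(J,M)&\geq\depth_Q(J,\overline B)-(\ell-1)\\
                 &\geq\depth_Q(J,B)-c-(\ell-1)\\
                 &>-c \:.
  \end{align*}

  Choose $b\in B\setminus\n B$ and a linear map $B\to k$ that sends $b$
  to $1$. The chain map $X\to M$ given by $x\mapsto\psi(x)\otimes b$
  extends to a morphism $\varphi\colon Y\to M$ of DG $E$-modules. The
  maps $P\to k$ and $B\to k$ induce a morphism $M\to k$ of DG
  $E$-modules that sends $\varphi(1\otimes z)$ to $1$. Consequently the
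  composite
  \begin{equation*}
    k\otimes_Q\hh_0(Y)=\Tor_0^E(k,Y)\lra\Tor_0^E(k,M)\lra\Tor_0^E(k,k)=k
  \end{equation*}
  is nonzero, which contradicts Theorem \ref{thm:key}.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $F$ be a finite free $R$-complex, concentrated in degrees
  $0,\ldots,n$, that satisfies $(*_I)$. For every $I$-admissible
  homomorphism $Q\to R$ one has
  \begin{equation*}
    n\geq\level^RF-1\geq\dim Q-\dim R/I \:.
  \end{equation*}
\end{theorem}

\begin{proof}
  Let $B$ be a balanced big Cohen--Macaulay $Q$-module. The sequence
  $\ff$ in the definition of admissibility is $B$-regular, it lies in
  $\n J\cap(\fa+J^2)$, and one has $\fa B\subseteq(\ff)B$. As
  $Q/J\cong R/I$, the assertion follows from Theorem \ref{thm:module} and
  \eqref{eq:bcm}.
\end{proof}

\begin{remark}\label{rmk:complete}
  The complex $\widehat R\otimes_RF$ satisfies $(*_{I\widehat R})$, and
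  its level is at most that of $F$. One may therefore replace $R$ by its
  completion before choosing $Q$. If the homology modules and the
  generator in $(*_I)$ are only assumed to be $I$-torsion, as in
  \cite[Theorem 2.2]{CF}, then the theorem applies to their common
  annihilator, which contains a power of $I$.
\end{remark}

The next example shows that no invariant of the radical of $I$ can give
the bound in Theorem \ref{thm:main}, even when $I$ is a prime ideal in
the regular locus of $R$.

\begin{example}
  Let $Q$ be the power series ring over $k$ in variables $x_i,y_i,z_i$
  for $1\leq i\leq c$, and set
  \begin{equation*}
    R=Q/(x_1y_1-z_1^2,\ldots,x_cy_c-z_c^2) \qquad\text{and}\qquad
    I=(x_1,z_1,\ldots,x_c,z_c)R \:.
  \end{equation*}
  The ideal $I$ is prime of height $c$, and $R_I$ is regular. The Koszul
  complex on $x_1,\ldots,x_c$ has length $c$ and $I$-torsion homology.
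  However, $Q\to R$ is $I$-admissible, so every complex that satisfies
  $(*_I)$ has length at least $2c$. The Koszul complex on the generators
  of $I$ attains this bound.
\end{example}

Recall that if the completion of a local ring $S$ is written as
$Q/\mathfrak b$ with $Q$ regular, then
$\cid S=\mu(\mathfrak b)-\height\mathfrak b$ does not depend on the
presentation.

\begin{corollary}\label{cor:ci}
  If $R$ is a complete intersection, then one has
  \begin{equation*}
    n\geq\level^RF-1\geq\mu(I)-\cid R/I\geq\dim R-\dim R/I \:.
  \end{equation*}
\end{corollary}

\begin{proof}
  By Remark \ref{rmk:complete} we may assume that $R=Q/\fa$, where
  $(Q,\n)$ is regular and $\mu(\fa)=\dim Q-\dim R$. Let $J$ be the
  preimage of $I$, and let $c$ be the rank of the first vector space in
  the exact sequence
  \begin{equation*}
    0\lra(\fa\cap\n J)/\n\fa\lra\fa/\n\fa\lra J/\n J\lra I/\m I\lra0 \:.
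  \end{equation*}
  One has $c=\mu(\fa)-\mu(J)+\mu(I)$, and hence
  \begin{equation*}
    \dim R-\dim R/I+c=\height J-\mu(J)+\mu(I)=\mu(I)-\cid R/I \:.
  \end{equation*}
  Choose a minimal set of generators $g_1,\ldots,g_r,f_1,\ldots,f_c$ of
  $\fa$ with each $f_i$ in $\n J$. It is a regular sequence. Thus the
  ring $Q'=Q/(g_1,\ldots,g_r)$ has dimension $\dim R+c$, and $Q'\to R$ is
  $I$-admissible. Now apply Theorem \ref{thm:main}.
\end{proof}

In the next result $R$ is arbitrary. The case $S=R$ is the second
inequality in statement (5) of the introduction.

\begin{corollary}\label{cor:edim}
  For every quotient $S$ of $R$ that is a complete intersection one has
  \begin{equation*}
    n\geq\level^RF-1\geq\edim S-\edim S/IS \:.
  \end{equation*}
\end{corollary}

\begin{proof}
  We may assume that $R=Q/\fa$ with $Q$ complete and regular. Let $J$ be
  the preimage of $I$. The surjection $Q\to S$ factors through a regular
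  quotient $(Q',\n')$ of $Q$ of dimension $\edim S$, and the kernel of
  $Q'\to S$ is generated by a regular sequence $\ff'$ in $(\n')^2$. Set
  $r=\edim S/IS$ and choose $u_1,\ldots,u_r$ in $\n'$ whose images
  generate the maximal ideal of $S/IS$. Nakayama's Lemma yields
  $JQ'+(u_1,\ldots,u_r)=\n'$.

  Let $\boldsymbol t=t_1,\ldots,t_r$ be variables, and set
  $\widetilde Q=Q[\![\boldsymbol t]\!]$ and
  $\widetilde R=R[\![\boldsymbol t]\!]$. Let $\widetilde F$ be the tensor
  product over $R$ of $F$ and the Koszul complex on $\boldsymbol t$ over
  $\widetilde R$. Its homology is $\hh(F)$, with $\boldsymbol t$ acting
  trivially. Hence the finite free $\widetilde R$-complex $\widetilde F$
  satisfies $(*_{(I,\boldsymbol t)})$.

  The surjection $\widetilde Q\to Q'$ that sends $t_i$ to $u_i$ maps the
  ideal $\widetilde J=(J,\boldsymbol t)$ onto $\n'$. Thus $\ff'$ lifts to
  a sequence $\ff$ in $\widetilde J^2$. As $S$ is a quotient of $R$, one
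  has $\fa Q'\subseteq(\ff)Q'$. Now \ref{level}(1) and Theorem
  \ref{thm:module}, applied to $\widetilde Q\to\widetilde R$ and $B=Q'$,
  yield
  \begin{equation*}
    \level^RF+r\geq\level^{\widetilde R}\widetilde F
    >\depth_{\widetilde Q}(\widetilde J,Q')=\edim S \:. \qedhere
  \end{equation*}
\end{proof}

\section{Sharpness}

\noindent
We first show that the bound in Theorem \ref{thm:main} is attained
whenever $Q$ is regular. If $Q/J$ is Cohen--Macaulay, one can tensor its
minimal free resolution with $R$. In general we use the canonical module
of $Q/J$. The main step amounts to the existence of a free summand in one
of its syzygies, a property that Dutta \cite{Du} proved in equal
characteristic and related to the Monomial Conjecture.

\begin{theorem}\label{thm:sharp}
  Let $R$ be a quotient of a regular local ring $(Q,\n)$ and $I$ a proper
  ideal in $R$. Set $g=\dim Q-\dim R/I$. There is a finite free
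  $R$-complex, concentrated in degrees $0,\ldots,g$, that satisfies
  $(*_I)$. In particular, if $Q\to R$ is $I$-admissible, then the least
  length of a complex that satisfies $(*_I)$ is $g$, and the least level
  is $g+1$.
\end{theorem}

\begin{proof}
  Let $J$ be the preimage of $I$; it has grade $g$. Write $(-)^*$ for
  $\Hom_Q(-,Q)$. Let $L$ and $W$ be the minimal free resolutions over $Q$
  of $Q/J$ and of $\omega=\Ext_Q^g(Q/J,Q)$. The top homology of $L^*$ is
  $\hh_{-g}(L^*)=\omega$. Hence there is a chain map
  $\Sigma^{-g}W\to L^*$ whose cone $C$ is a finite free complex with
  $\sup C<-g$. Dualizing gives an exact triangle
  \begin{equation}\label{eq:triangle}
    C^*\lra L\lra D\lra\Sigma C^* \qquad\text{with}\qquad D=\Sigma^gW^* \:.
  \end{equation}
  Let $z\in D_0$ be the image of $1\in L_0$; it satisfies
  $Jz\subseteq\partial D_1$. The complex $F=D_{\geq0}\otimes_QR$ is
  concentrated in degrees $0,\ldots,g$. For $i>0$ one has
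  $\hh_i(F)\cong\Ext_Q^{g-i}(\omega,R)$, and this module is annihilated
  by $J$. It remains to show that $z$ gives a minimal generator of
  $\hh_0(F)$.

  Let $B$ be a balanced big Cohen--Macaulay $Q/J$-module. We claim that
  $s=\sup(C\otimes_QB)$ is negative, and we argue as in the proof of
  \cite[Theorem 2.2]{CF}. We may assume that $s$ is finite. Let $\p$ be a
  prime ideal in $Q$ associated to $\hh_s(C\otimes_QB)$. From
  \eqref{eq:bcm}, applied over $Q/J$, one gets
  \begin{equation*}
    \depth_{Q_\p}B_\p\geq\depth_Q(\p,B)\geq\dim Q/J-\dim Q/\p
    =\height\p-g \:.
  \end{equation*}
  The choice of $\p$ and two applications of the Auslander--Buchsbaum
  equality \cite[Theorem 2.4]{FI} now yield
  \begin{align*}
    s&=-\depth_{Q_\p}(C\otimes_QB)_\p\\
     &=\pdim_{Q_\p}C_\p-\depth_{Q_\p}B_\p\\
     &=\height\p-\depth_{Q_\p}C_\p-\depth_{Q_\p}B_\p\\
     &\leq\sup C+g<0 \:.
  \end{align*}

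  Thus one has $\Hom_{\D(Q)}(C^*,B)\cong\hh_0(C\otimes_QB)=0$. Choose
  $b\in B\setminus\n B$. By \eqref{eq:triangle} the chain map $L\to B$
  that sends $1$ to $b$ factors through $D$. So there is a chain map
  $D\to B$ that sends $z$ to $b$. It follows that $z$ is not in
  $\n D_0+\partial D_1$, as required. The last assertion follows from
  Theorem \ref{thm:main}.
\end{proof}

We turn to the hypothesis on $Q\to R$. If one only assumes
$\fa\subseteq\n J$, then $J$ and $I$ have the same minimal number of
generators. By Krull's Height Theorem, the Koszul complex on a set of
generators of $I$ then has length at least $\dim Q-\dim R/I$. For other
complexes this conclusion can fail by an arbitrary amount.

\begin{example}\label{ex:square}
  Let $(Q,\n)$ be regular of dimension $e$, and set $R=Q/\n^2$ and
  $I=\m$. One has $\fa=\n J=J^2$. The minimal presentation $R^e\to R$ of
  $k$ has kernel $\m R^e$. Hence it is a complex of length $1$ that
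  satisfies $(*_\m)$, while $\dim Q-\dim R/I=e$.
\end{example}

It is not enough either that $\fa$ be contained in a parameter ideal
inside $\n J$. That is, the inclusion $(\ff)\subseteq\fa+J^2$ cannot be
dropped from the definition of admissibility.

\begin{example}\label{ex:small}
  Set $Q=k[\![x,y]\!]$, $\fa=xy\n^3$, and $J=(x^2,y^2)$. Let $R=Q/\fa$
  and $I=JR$. One has $\fa\subseteq(x^3,y^3)\subseteq\n J$, and also
  $\fa\subseteq J^2$. Consider the complex
  \begin{equation*}
    F\colon0\lra R^2\xrightarrow{\ \partial\ }R^3\lra0
    \qquad\text{with}\qquad\partial(a,b)=(xa+yb,\,y^4a,\,x^4b) \:.
  \end{equation*}
  For $z=(1,0,0)$ one has $x^2z=\partial(x,0)$ and $y^2z=\partial(0,y)$.
  Let $a,b\in Q$ represent a cycle. As $y^4a$, $x^4b$, and $xa+yb$ are
  divisible by $xy$, one has $a=xya'$ and $b=xyb'$. The inclusion
  $xa'+yb'\in\n^3$ then forces $a',b'\in\n$, so $\n^2$ annihilates
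  $\hh_1(F)$. Thus $F$ satisfies $(*_I)$. Its length is
  $1=\dim R-\dim R/I$, while $\dim Q-\dim R/I=2$.
\end{example}

\begin{remark}
  Let $R$ be complete. By \cite{CF} and Theorem \ref{thm:sharp}, the
  least length of a complex that satisfies $(*_I)$ lies between
  $\dim R-\dim R/I$ and $\edim R-\dim R/I$. We have shown that it equals
  the upper value if a minimal Cohen presentation of $R$ is
  $I$-admissible. We do not know a formula for it that covers all pairs
  $(R,I)$.
\end{remark}

\end{document}
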